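# Darboux First Integrals of Arbitrary Degree and Integrability of the Nonresonant 3D Lotka–Volterra System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all invariant algebraic surfaces, exponential factors and Darboux first integrals of the real three-dimensional Lotka–Volterra systems with rationally independent growth rates and an irreducible interaction matrix. One further arithmetic condition is imposed, which is void for mutual or competitive interactions. No bound on the degree is assumed. Besides the coordinate planes there is at most one irreducible invariant surface, and it belongs to a list of one plane, sixteen quadrics and two cubics. This gives necessary and sufficient conditions for one and for two Darboux first integrals. When all species interact, we prove the degree bound 2 in every dimension.

## 1 Introduction

The Lotka–Volterra system [1, 2] is

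$$\dot x_i=x_iK_i,\qquad K_i=a_i+\sum_{j=1}^n b_{ij}x_j,\qquad i=1,\dots,n. \tag{1.1}$$

The growth rates $a_i$ and the interaction coefficients $b_{ij}$ are real. We write LV3 for the case $n=3$. A first integral confines the orbits of an LV3 to surfaces, and two first integrals determine the orbits. The method of Darboux [3] builds such integrals from invariant algebraic surfaces.

For the general LV3 this method has been applied with a degree fixed in advance. Invariant planes are treated in [4, 6, 7]. The closest earlier work is that of Cairó [5], who adjoined one polynomial of degree at most two to the coordinate planes and listed 366 cases with one or two first integrals. Those conditions are sufficient ones, and [5] leaves higher degrees, exponential factors and time-dependent invariants for further work. Quadrics of the asymmetric May–Leonard model are studied in [8], and local integrability at a resonant origin in [9].

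Results valid in all degrees are known for planar systems, through the classifications of Moulin Ollagnier [10] and of Cairó, Giacomini and Llibre [11]. They are also known for several three-dimensional families with equal or zero growth rates [10, 12, 13, 14]. We know of no such result for the general LV3 with unequal growth rates.

We say that species $j$ *acts on* species $i\ne j$ if $b_{ij}\neq0$. The pair is *mutual* if $b_{ij}b_{ji}\ne0$. We call (1.1) *nonresonant* if the following three conditions hold.

- **(I)** The $a_i$ are linearly independent over $\mathbb Q$.
- **(II)** The matrix $b$ is irreducible: each species acts on every other, directly or through a chain.
- **(III)** If $b_{ij}\ne0=b_{ji}$, then $b_{ij}\neq-rb_{jj}$ for $r=1,2,\dots$

Condition (I) holds for almost all growth rates. Condition (III) is void when every interacting pair is mutual, or when the nonzero $b_{ij}$ all have one sign. In particular, (II) and (III) hold whenever all off-diagonal entries are nonzero. For a nonresonant LV3 we solve the Darboux problem completely.

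Section 2 sets out the method. Section 3 treats the coordinate planes, and Section 4 classifies the invariant surfaces (Theorem 5). Sections 5 and 6 give the conditions for one and for two first integrals (Theorems 7 and 8). Section 7 treats arbitrary $n$ (Theorem 9), and Section 8 concludes.

## 2 Computational method

A complex polynomial $f$ is a *Darboux polynomial*, and $f=0$ is an *algebraic solution*, if

$$\dot f=Kf,\qquad K=k_0+\textstyle\sum_j k_jx_j. \tag{2.1}$$

Here $K$ is the *cofactor*. The factors of $f$ and its restrictions to coordinate subspaces are again Darboux polynomials. We call $f$ *strict* if it is nonconstant and no $x_i$ divides it.

An *exponential factor* is a function $e^R$, where $R$ is rational and $\dot R$ is a polynomial of degree at most one. A *Darboux invariant* is a function $e^{st}e^R\prod f_i^{\lambda_i}$ that is constant along the solutions, where the $f_i$ are Darboux polynomials. It is a *Darboux first integral* if it is nonconstant and $s=0$. The number of factors and their degrees are arbitrary.

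We assume (I) throughout and rescale the variables so that

$$b_{jj}\in\{0,a_j\}.$$

Thus, when $b_{jj}\ne0$, our $x_j$ and $b_{ij}$ stand for the original $b_{jj}x_j/a_j$ and $a_jb_{ij}/b_{jj}$.

Write $f=\sum f_mx^m$, let $e_j$ be the unit vectors, and put $\ell_j(m)=\sum_i b_{ij}m_i-k_j$. Then (2.1) is equivalent to

$$(a\cdot m-k_0)f_m+\sum_j\ell_j(m-e_j)f_{m-e_j}=0\quad\text{for all }m. \tag{2.2}$$

**Lemma 1.** *Let $f$ be a strict Darboux polynomial.*

1. *We have $f(0)\ne0$ and $k_0=0$. Normalized by $f(0)=1$, it is the only power series with constant term 1 and cofactor $K$.*
2. *On the $x_j$-axis, $f=(1+x_j)^{N_j}$ and $k_j=N_ja_j$. If $b_{jj}=0$, then $N_j=0$.*
3. *If $x^m$ has the largest $m_j$ among all monomials of $f$, or among those of top degree, then $\ell_j(m)=0$.*

*Proof.* A monomial of $f$ that is minimal for divisibility satisfies $a\cdot m=k_0$. By (I) there is only one such monomial. It divides $f$, so it is 1. Then (2.2) determines every $f_m$, which proves (1). For (2), solve $(a_j+b_{jj}x_j)f'=k_jf$ on the axis. For (3), use (2.2) at $m+e_j$. ∎

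We always take $f(0)=1$ and call $N=(N_1,\dots,N_n)$ the *type* of $f$. The type determines $f$, and types add under multiplication.

As in [10, 12, 13], we study $f$ through its restrictions to the coordinate planes. To control their multiplicities we use a variational equation.

**Lemma 2.** *Consider $\dot\xi=\alpha$, $\dot u=\eta$, $\dot z=z\zeta$. Suppose that $\alpha,\eta,\zeta$ are power series in $u,z$ with coefficients algebraic in $\xi$, and that $\eta=0$ on $u=z=0$. Let $u=\phi$ and $u=\psi$ be distinct invariant Puiseux series in $z$ of positive order, with $\phi-\psi=h(\xi)z^\epsilon+\cdots$. Then*

$$\dot h/h=\partial_u\eta-\epsilon\zeta\qquad\text{on }u=z=0.$$

*Proof.* Invariance means that $\eta=\alpha\,\partial_\xi\phi+\zeta\, z\partial_z\phi$ at $u=\phi$, and likewise for $\psi$. Subtract the two identities. Since $\partial_\xi\psi$ and $z\partial_z\psi$ have positive order, the coefficient of $z^\epsilon$ gives $h\,\partial_u\eta=\alpha h'+\epsilon\zeta h$. ∎

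We use two consequences.

**(a)** In the plane, let an irreducible invariant curve meet an invariant line $z=0$ with multiplicity $N\ge2$ at some point. Let $\lambda\ne0$ be the eigenvalue there along the line, and let $\nu$ be the other eigenvalue. The curve has $N$ distinct Puiseux roots of order at least $1/N$. Lemma 2, without $\xi$, gives $\lambda=\epsilon\nu$ with $\epsilon\geq1/N$. Hence

$$\nu/\lambda\in\mathbb Q\cap(0,N]. \tag{2.3}$$

**(b)** Let $f$ be irreducible and strict for an LV3. Let $G$ be a multiple irreducible factor of $f(x_1,x_2,0)$, with cofactor $K_G$. Taking $u=G$ and $z=x_3$, we get $K_G-\epsilon K_3=\dot h/h$ on $G=0$, where $h$ is algebraic and $\epsilon>0$ is rational. Along a branch of $G=0$ on which $x_j$ tends to $0$ or $\infty$, we have $h\sim cx_j^q$ with $q\in\mathbb Q$. Along that branch, therefore,

$$K_G-\epsilon K_3=(q+o(1))K_j. \tag{2.4}$$

## 3 Invariant algebraic solutions in the coordinate planes

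The next proposition is a special case of the planar classification [10, 11]. We give a direct proof in the form we need.

**Proposition 3.** *Let $n=2$ and assume (I). Up to exchanging the indices, the irreducible strict Darboux polynomials are those of Table 1. Case A requires $b_{11}\ne0$, and the other cases require $b_{11}b_{22}\ne0$.*

**Table 1.** Planar algebraic solutions.

| name | $G$ | type | conditions |
|---|---|---|---|
| A | $1+x_1$ | (1,0) | $b_{12}=0$ |
| L | $1+x_1+x_2$ | (1,1) | $b_{12}+b_{21}=a_1+a_2$ |
| C | $(1+x_1+x_2)^2-4x_1x_2$ | (2,2) | $b_{12}=a_1+2a_2,\ b_{21}=2a_1+a_2$ |
| P | $(1+x_1)^2+x_2$ | (2,1) | $b_{12}=a_2/2,\ b_{21}=2a_1+a_2$ |
| H | $(1+x_1)^2+\frac{2a_2}{a_1+a_2}x_1x_2$ | (2,0) | $b_{12}=-a_2,\ b_{21}=2a_1+a_2$ |
| T$_r$, $r\ge2$ | $(1+x_1)^r+x_2\sum_{m=0}^{r-1}\binom{r-1}{m}\frac{a_2x_1^m}{a_2+ma_1}$ | $(r,1)$ | $b_{12}=0,\ b_{21}=ra_1+a_2$ |
| S$_r$, $r\ge1$ | $1+x_2\sum_{m=0}^r\frac{r!\,(a_1x_1)^m}{(r-m)!\,\prod_{i=1}^m(a_2+ia_1)}$ | (0,1) | $b_{12}=0,\ b_{21}=-ra_1$ |

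By (I), the conditions other than those of A exclude one another.

*Proof.* Substitution in (2.1) verifies the table. Conversely, let $G$ be irreducible and strict, of degree $d$.

**Case 1: $b_{12}=0$.** If $N_2=0$, Lemma 1 gives A. Otherwise write $G=(1+x_1)^{N_1}(1+N_2u(x_1)x_2+\cdots)$. The rational function $u$ is regular except possibly at $-1$, and it satisfies

$$x_1(a_1+b_{11}x_1)u'+(a_2+b_{21}x_1)u=a_2.$$

Hence $1+ux_2$ has cofactor $a_2x_2$, and Lemma 1 gives $G=(1+x_1)^{N_1}(1+ux_2)^{N_2}$.

If $u$ has a pole of order $r$, then $b_{21}=ra_1+a_2$, and $G$ is L or T$_r$. If $u$ is a polynomial of degree $r$, then $b_{21}=-rb_{11}$, and $G$ is $1+x_2$ or S$_r$. The case $b_{21}=0$ is symmetric.

**Case 2: $b_{12}b_{21}\ne0$.** If $d=1$, the coefficient of $x_1x_2$ in (2.1) gives L. Let $d\ge2$.

If $N_2<d$, the top-degree monomial with largest $m_2$ has $m_1>0$. Lemma 1(3) then shows that $b_{22}\ne0$ and that $b_{12}/a_2=(N_2-m_2)/m_1$ is a rational number other than 1. The same holds with the indices exchanged, so $b_{11}b_{22}\ne0$ in every case. Put

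$$\beta_1=b_{21}/a_1,\qquad\beta_2=b_{12}/a_2,\qquad\delta=1-\beta_1\beta_2 .$$

The ratios $\nu/\lambda$ at $(-1,0)$ and $(0,-1)$ are $\rho_1=\beta_1-a_2/a_1$ and $\rho_2=\beta_2-a_1/a_2$. By (2.3), each $j$ satisfies one of the following:

- $N_j=d$, $\ \rho_j\in\mathbb Q\cap(0,d]$ and $\beta_j\notin\mathbb Q$;
- $N_j\le1$ and $\beta_j\in\mathbb Q\setminus\{1\}$.

In the chart $u=x_2/x_1$, $z=1/x_1$, after a change of time, the system is

$$u'=u[b_{21}-b_{11}+(b_{22}-b_{12})u+(a_2-a_1)z],\qquad z'=-z[b_{11}+b_{12}u+a_1z].$$

So the line at infinity has exactly one singular point off the axes. Its ratio is

$$\rho_3=1-\frac1{1-\beta_1}-\frac1{1-\beta_2}=\frac{-\delta}{(1-\beta_1)(1-\beta_2)}.$$

Let $N_\infty$ be the multiplicity with which $G=0$ meets the line at infinity there.

If $\delta\ne0$, there is an equilibrium $p$ off the axes. The numbers $\pi_j=a_jp_j$ are $\pi_1=\rho_2a_2/\delta$ and $\pi_2=\rho_1a_1/\delta$. The eigenvalues at $p$ satisfy $\lambda_1+\lambda_2=\pi_1+\pi_2$ and $\lambda_1\lambda_2=\delta\pi_1\pi_2\neq0$. The lowest-order terms of (2.1) at $p$ give

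$$N_1\pi_1+N_2\pi_2=n_1\lambda_1+n_2\lambda_2. \tag{3.1}$$

Here $n_1,n_2\ge0$ are integers whose sum is the multiplicity of $G$ at $p$. If $\lambda_1/\lambda_2$ is not a positive rational, only two invariant branches pass through $p$, and they are smooth and transverse [15]. In that case $n_1,n_2\le1$. This use of the cofactor at a singular point follows [16].

*(2a) $N=(d,d)$.* Here $N_\infty=d$, so $\rho_3\in(0,d]$ and $\delta\ne0$. The number $y=\pi_1/\pi_2$ is real and irrational, so $\lambda_1+\lambda_2\ne0$.

Since $G$ is irreducible, $n_1+n_2<d$. Equation (3.1) reads $(d-n_1)\lambda_1+(d-n_2)\lambda_2=0$. Thus the ratio of the eigenvalues is negative, and $\{n_1,n_2\}=\{0,1\}$. With $\mu=d(d-1)$, this gives $\lambda_1\lambda_2=-\mu(\lambda_1+\lambda_2)^2$, that is, $\delta y=-\mu(1+y)^2$.

We also have

$$\frac1{\rho_1}=-\frac{y+\beta_2}{\delta},\qquad \frac1{\rho_2}=-\frac{y^{-1}+\beta_1}{\delta},\qquad \delta=-\Big(\rho_1\rho_2+\rho_1y+\frac{\rho_2}{y}\Big).$$

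It follows that

$$\frac1{\rho_1}+\frac1{\rho_2}+\frac1{\rho_3}=1+\frac1\mu,\qquad(\mu-\rho_1)y^2+(2\mu-\rho_1\rho_2)y+\mu-\rho_2=0 .$$

By the first relation, the discriminant of the second is $\rho_1\rho_2(\rho_1\rho_2\rho_3-4\mu)/\rho_3$. The smallest $\rho_j$ is at most $3\mu/(\mu+1)$, and the other two are at most $d$. For $d\ge3$ we obtain

$$\rho_1\rho_2\rho_3\le\frac{3d^2\mu}{\mu+1}<4\mu,$$

which is impossible because $y$ is real. So $d=2$. The first relation then forces every $\rho_j$ to equal 2, and $G$ is C.

*(2b) $N_1=d$ and $N_2\le1$.* Now $\rho_3$ is irrational, so $N_\infty\le1$. The line $\ell_2=0$ passes through $(0,N_2)$ and $(d-N_\infty,N_\infty)$. Since $b_{12}\ne0$, we have $\{N_2,N_\infty\}=\{0,1\}$. By Lemma 1(3),

$$G=(1+x_1)^d+cx_1^ix_2,\qquad i\in\{0,d-1\}.$$

The terms of (2.1) linear in $x_2$ show that $\sum_m\ell_2(m,0)\binom dm x_1^m$ has at most two nonzero terms. But $\ell_2(m,0)$ vanishes for at most one $m$. Hence $d=2$, and $\beta_2=1/2$ or $\beta_2=-1$. On the curve, $x_2$ vanishes to second order in $1+x_1$, so $\rho_1=2$. Thus $G$ is P or H.

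*(2c) $N=(1,1)$.* Here $K=b_{11}x_1+b_{22}x_2$, so the form

$$\omega=\frac1G\Big(K_1\frac{dx_2}{x_2}-K_2\frac{dx_1}{x_1}\Big)$$

is closed. It has simple poles, and its coefficients tend to zero at infinity along generic lines. Taking residues, we find $\omega=a_1\,dx_2/x_2-a_2\,dx_1/x_1+\gamma\,dG/G$ with $\gamma$ constant. A monomial of $G$ of degree at least two would then satisfy $\gamma m_1=a_2$ and $\gamma m_2=-a_1$. This contradicts (I).

*(2d) $N=(1,0)$.* Suppose first that $\delta\ne0$. The $\beta_j$ are rational, so $\pi_1$ and $\pi_2$ are rationally independent. By (3.1), $\lambda_1/\lambda_2$ cannot be a positive rational. So $\pi_1$ equals $0$, $\lambda_1+\lambda_2$ or one of the $\lambda_j$. The first two values are impossible, and the last gives $\delta=1$, which is also impossible.

Now suppose that $\delta=0$. We have $f_{(1,1)}=-b_{12}/(a_1+a_2)\ne0$. Apply (2.2) just beyond the last nonzero coefficients in the row $m_2=1$ and in the column $m_1=1$. This shows that $\beta_1$ and $\beta_2$ are negative integers, so both equal $-1$. Then $\ell_1=a_1(m_1-m_2-1)$ and $\ell_2=a_2(m_2-m_1)$. The recurrence produces nonzero coefficients for $1,\ x_1,\ x_1x_2,\ x_1^2x_2,\dots$ without end, a contradiction. ∎

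Condition (III) excludes S$_r$ in every coordinate plane. The other nonlinear curves can occur only as simple factors.

**Lemma 4.** *Let $f$ be an irreducible strict Darboux polynomial of a nonresonant LV3. Every multiple irreducible factor $G$ of $f(x_1,x_2,0)$ is linear. Moreover, there are rationals $\epsilon>0$, $q$, $q'$ with the following properties.*

1. *If $G=1+x_1$, then $\epsilon(b_{31}-a_3)=a_1+q(a_2-b_{21})$ and $\epsilon b_{32}=q'b_{22}$.*
2. *If $G=1+x_1+x_2$, then $\epsilon(b_{31}-a_3)=a_1+q(a_2-b_{21})$ and $\epsilon(b_{32}-a_3)=a_2+q'(a_1-b_{12})$.*

*Proof.* Both statements follow from (2.4). For (1), use the point $(-1,0)$ and the branch $x_2\to\infty$. For (2), use the points $(-1,0)$ and $(0,-1)$.

Now let $G$ be C, P, H or T$_r$, of type $(N_1,N_2)$. Put $V=\mathbb Qa_1+\mathbb Qa_2$, which contains $b_{12}$ and $b_{21}$. At $(-1,0)$, (2.4) gives $b_{31}-a_3\in V$. Except in case H, the point $(0,-1)$ gives $b_{32}-a_3\in V$. A branch with $x_2\to\infty$ and $x_1/x_2\to\theta$ gives

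$$(N_1a_1-\epsilon b_{31})\theta+N_2a_2-\epsilon b_{32}=q(b_{21}\theta+a_2).$$

- For P and T$_r$, the value $\theta=0$ gives $b_{32}\in V$.
- For C, the value $\theta=1$ gives $b_{31}+b_{32}\in V$.
- For H, the value $\theta=0$ gives $b_{32}\in\mathbb Qa_2$. Then $\theta=-2a_2/(a_1+a_2)$ gives $b_{31}\in V$.

In each case $a_3\in V$, contrary to (I). ∎

## 4 Invariant algebraic solutions of the LV3

We name the restriction of $f$ to the plane $(x_i,x_j)$, where $N_i\ge N_j$, as follows. The letters C, P, H and T $=$ T$_2$ refer to Table 1, with $(i,j)$ in place of $(1,2)$. The remaining letters are these.

| name | restriction | conditions |
|---|---|---|
| L | $(1+x_i+x_j)^{N_i}$ | $b_{ij}+b_{ji}=a_i+a_j$ |
| M | $(1+x_i)(1+x_i+x_j)$ | $b_{ij}=0,\ b_{ji}=a_i+a_j$ |
| D | $(1+x_i)^{N_i}(1+x_j)$ | $b_{ij}=b_{ji}=0$ |
| Z | $(1+x_i)^{N_i}$, with $N_i>0$ | $b_{ij}=0$ |
| O | $1$ | none |

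We also put $g_{ij}=b_{ij}-a_i$ for $i\neq j$, and $g_{jj}=0$.

**Theorem 5.** *A nonresonant LV3 has at most one irreducible strict Darboux polynomial $f$. It has one if and only if $b_{11}b_{22}b_{33}\ne0$ and, after a permutation of the indices, it satisfies a statement of Table 2. Each statement consists of the conditions of its three planes and the further conditions shown.*

*In statements (1)–(17), $f$ is the polynomial of degree at most two with the given restrictions. In statements (18) and (19), respectively,*

$$f=(1+x_1+x_2)^2+x_3(1+x_2)^2,\qquad f=(1+x_1+x_2)^2+\frac{2a_3}{a_1+a_3}x_1x_3(1+x_2).$$

**Table 2.** Algebraic solutions of the nonresonant LV3. The last column is used in Section 5.

| st. | type | planes 12, 13, 23 | further conditions | $\Delta$ |
|---|---|---|---|---|
| (1) | (1,1,1) | L L L | none | $(a_1g_{23}+a_2g_{31}+a_3g_{12})^2$ |
| (2) | (1,1,1) | L D L | $b_{12}+b_{32}=a_2$ | $-b_{12}b_{32}(a_1+a_3)^2$ |
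| (3) | (2,2,2) | C C L | none | $2a_1^2(b_{23}-a_2)(b_{23}+a_2-2a_3)$ |
| (4) | (2,2,2) | C L L | $b_{31}+b_{32}=0$ | $2(a_1+a_2)^2(b_{31}^2-a_3^2)$ |
| (5) | (2,2,1) | L P P | none | $a_3^2(b_{12}-a_1)(b_{12}-a_2)$ |
| (6) | (2,2,1) | C P P | none | $0$ |
| (7) | (2,2,1) | L T P | $b_{12}=a_1$ | $0$ |
| (8) | (2,1,1) | P P L | none | $2a_1^2(b_{23}-a_3)^2$ |
| (9) | (2,1,1) | P M L | $b_{32}=a_2/2$ | $0$ |
| (10) | (2,1,1) | P T L | $b_{32}=a_2/2$ | $a_1a_2^2(a_1+a_3)/2$ |
| (11) | (2,2,0) | L H H | $b_{12}=a_1$ | $0$ |
| (12) | (2,2,0) | L H Z | $b_{12}+b_{32}=a_1+2a_2+a_3$ | $2a_2a_3(a_1+a_3)(b_{12}-a_1)$ |
| (13) | (2,2,0) | C H Z | $b_{32}=-2a_1-a_3$ | $0$ |
| (14) | (2,1,0) | P H Z | $b_{32}=a_2/2$ | $0$ |
| (15) | (2,1,0) | M H Z | $b_{32}=a_2+(a_1+a_3)/2$ | $0$ |
| (16) | (2,1,0) | T H Z | $b_{32}=a_2+\frac{a_2(a_1+a_3)}{2(a_1+a_2)}$ | $-\frac{a_1a_2^2a_3(a_1+a_3)}{a_1+a_2}$ |
| (17) | (2,0,0) | H H O | $\frac{a_2(b_{23}-a_3)}{a_1+a_2}+\frac{a_3(b_{32}-a_2)}{a_1+a_3}=0$ | $-2a_1^2(b_{23}-a_3)(b_{32}-a_2)$ |
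| (18) | (2,2,1) | L P D | $b_{21}=-a_3/2$ | $a_3^2(2a_1+a_3)(2a_2+a_3)/4$ |
| (19) | (2,2,0) | L H Z | $b_{21}=-a_1-a_3,\ b_{32}=-2a_1-a_3$ | $2a_2a_3(2a_1+a_3)(a_1+a_2+a_3)$ |

*Proof.* Let $f$ be irreducible and strict, of type $N$ and degree $d$.

**Step 1: every $N_j$ is at most 2.** First, a pair with $b_{ij}=b_{ji}=0$ cannot have $N_i,N_j\ge2$. Take $(i,j)=(1,2)$. Lemma 4(1), applied to $1+x_2$, gives $b_{31}\in\mathbb Qa_1$. Applied to $1+x_1$, it gives $b_{31}-a_3\in\mathbb Qa_1+\mathbb Qa_2$. Together these contradict (I).

Next, suppose that $j$ acts on $i$ and $N_i>0$. In the plane $(x_i,x_j)$, only one irreducible factor of $f$ meets the $x_i$-axis. If it is the line L, then $N_j\ge N_i$. Otherwise it is simple by Lemma 4, and Table 1 gives $N_i\le2$.

Suppose that $\max N_j\ge3$. By (II), all the $N_j$ are equal and every interacting pair satisfies the condition of L. By the first paragraph, every pair interacts. Then $1+x_1+x_2+x_3$ is a Darboux polynomial, and $f$ is a proper power of it. This is a contradiction.

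By Proposition 3 and Lemma 4, each restriction of $f$ is now one of L, C, P, H, T, M, D, Z, O. All of these have degree at most two, except D with type $(2,1)$.

**Step 2: a plane D of type (2,1).** Label the indices so that $N_2=2$, $N_3=1$ and $b_{23}=b_{32}=0$. Then $d\ge3$. By (II), the pairs 12 and 13 are mutual. So the plane 13 is L with $N_1=1$, or P with $N_1=2$.

Suppose that $N_1=1$. Then the plane 12 is P with the indices exchanged, so $b_{21}=a_1/2$. Lemma 4(1) for $1+x_2$ gives $b_{13}\in\mathbb Qa_3$, and so $b_{31}\in a_1+\mathbb Qa_3$. The coefficient of $a_1$ in $\ell_1(m)=0$ gives $m_1+m_2/2+m_3=1$. By Lemma 1(3), $d\le2$, a contradiction.

Hence $N_1=2$, $b_{13}=a_3/2$ and $b_{31}=2a_1+a_3$. Now $\ell_3(m)=a_3(m_1/2+m_3-1)$, so Lemma 1(3) gives

$$f=f(x_1,x_2,0)+x_3(1+x_2)^2.$$

Equation (2.2) at $(1,2,1)$ gives $\ell_1(0,2,1)=0$, that is, $b_{21}=-a_3/2$. The plane 12 is therefore L rather than C. This is statement (18).

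To verify it, put $\Lambda=1+x_1+x_2$ and $W=1+x_2$. Then

$$\dot\Lambda=(a_1x_1+a_2x_2)\Lambda+\tfrac12a_3x_1x_3,\qquad \dot W=a_2x_2W-\tfrac12a_3x_1x_2.$$

For $f=\Lambda^2+x_3W^2$ we obtain $\dot f-Kf=a_3x_3W(W+x_1-\Lambda)=0$.

**Step 3: all restrictions have degree at most two.** Let $Q$ be the polynomial of degree at most two with these restrictions, and let $c_{ij}$ be its coefficient of $x_ix_j$. The cubic $\dot Q-KQ$ vanishes on the three coordinate planes. Hence

$$\dot Q-KQ=Ex_1x_2x_3,\qquad E=\sum_{i<j}c_{ij}(b_{il}+b_{jl}-N_la_l), \tag{4.1}$$

where $l$ is the third index. If $E=0$, then $f=Q$.

Suppose that $E\ne0$. Then $f_{(1,1,1)}=-E/(a_1+a_2+a_3)\ne0$. For each $j$, let $\tau_j\ge0$ be the largest integer such that $x_1x_2x_3x_j^{\tau_j}$ occurs in $f$. Apply (2.2) one step further in the direction $e_j$. The other monomials involved lie in coordinate planes and have degree at least three, so they are absent. We obtain

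$$\sum_{i\ne j}b_{ij}=N_ja_j-(1+\tau_j)b_{jj},\qquad j=1,2,3. \tag{4.2}$$

Assume first that every $N_j>0$, and add the three equations. For a plane L, C, P, T or M, the sum $b_{ij}+b_{ji}$ is a rational combination of $a_i$ and $a_j$ with both coefficients at least 1. For a plane D the sum is zero. An index with $N_j=2$ lies in no plane D, and by (II) any index lies in at most one. So $a_j$ has coefficient at least $N_j$ on the left and at most $N_j-1$ on the right. This contradicts (I).

Hence some $N_j$ vanishes. By (II), an index with zero exponent acts on an index with positive exponent, and their plane must be H. Label the indices so that

$$N_1=2,\qquad N_3=0,\qquad b_{13}=-a_3,\qquad b_{31}=2a_1+a_3.$$

Then (4.2) gives $b_{21}=-(1+\tau_1)a_1-a_3$. This involves $a_3$, so the plane 12 is L or Z.

*The plane 12 is L.* Then $N_2=2$, and the condition of L together with (4.2) gives

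$$b_{12}=(2+\tau_1)a_1+a_2+a_3,\qquad b_{32}=-(2+\tau_1)a_1-\tau_2a_2-a_3 .$$

So the plane 23 is Z rather than H, and $b_{23}=0$. The first relation of Lemma 4(2) gives $q=0$ and $\epsilon=1/2$. The second becomes

$$-\tfrac12\big[(2+\tau_1)a_1+\tau_2a_2+2a_3\big]=a_2-q'\big[(1+\tau_1)a_1+a_2+a_3\big].$$

Thus $q'=1$ and $\tau_1=\tau_2=0$. These are the conditions of (19). Under them, $\ell_j(1,1,1)=0$ for every $j$. Therefore $Q-Ex_1x_2x_3/(a_1+a_2+a_3)$ is a Darboux polynomial, and by (4.1) it is the stated cubic.

*The plane 12 is Z.* Then $N=(2,0,0)$, $b_{12}=0$ and $f(0,x_2,x_3)=1$. By (II), $b_{32}\ne0$. So (4.2) gives

$$b_{22}=a_2,\qquad b_{32}=-(1+\tau_2)a_2,\qquad b_{23}=-\tau_3a_3.$$

Condition (III) gives $\tau_3\ge1$.

Write the top-degree part of $f$ in the variables $u_i=x_i/x_1$, $i=2,3$. It becomes a Darboux polynomial of the planar system with growth rates $b_{i1}-b_{11}$ and coefficients $b'_{ij}=b_{ij}-b_{1j}$. The growth rates are $-(2+\tau_1)a_1-a_3$ and $a_1+a_3$, so they are rationally independent.

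By Lemma 1, the top-degree part is $x^mG(u_2,u_3)$ with $G(0)\ne0$, and the cofactor of $G$ is $-\ell_2(m)u_2-\ell_3(m)u_3$. Here $m_1\ge1$, and $\ell_1(m)=0$ gives $m_2=m_3$. The exponent of $G$ on the $u_3$-axis is therefore

$$N'=-\ell_3(m)/b'_{33}=\tfrac12\big[m_1+(\tau_3-1)m_2\big]\ge m_1/2>0 .$$

The ratios $b'_{32}/b'_{22}=-(1+\tau_2)$ and $b'_{23}/b'_{33}=(1-\tau_3)/2$ are rational, and the first is negative. The only curve of Table 1 compatible with this that meets the $u_3$-axis is some S$_r$. It has degree at least two and divides $G$ with multiplicity $N'$. Hence $\deg G\ge m_1$, and $f$ has a top-degree monomial free of $x_1$. This contradicts $f(0,x_2,x_3)=1$.

**Step 4: solving $E=0$.** Order the indices so that $N_1\ge N_2\ge N_3$. As seen above, a vanishing $N_j$ requires a plane H. Up to permutation, (II) leaves the following triples of planes.

| type | triples |
|---|---|
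| (1,1,1) | LLL, LDL |
| (2,2,2) | LLL, CLL, CCL, CCC |
| (2,2,1) | (L or C), (P, T or M), P |
| (2,1,1) | P, (P, T or M), L; also PPD |
| (2,2,0) | (L or C), H, (H or Z) |
| (2,1,0) | (P, T or M), H, Z |
| (2,0,0) | HHO, ZHO |

The triple LLL of type $(2,2,2)$ gives a square. With $\Sigma=a_1+a_2+a_3$, formula (4.1) gives the following values, all nonzero by (I) or (II).

| triple | $E$ |
|---|---|
| CCC | $-8\Sigma$ |
| CMP | $a_1+2a_2+2a_3$ |
| CTP | $2a_3\Sigma/(a_1+a_3)$ |
| LMP | $b_{12}$ |
| PPD | $2a_1+a_2+a_3$ |
| CHH | $4a_3\Sigma(\Sigma+a_3)/[(a_1+a_3)(a_2+a_3)]$ |
| ZHO | $2a_3b_{32}/(a_1+a_3)$ |

For the remaining seventeen triples, $E=0$ is the further condition in Table 2. Conversely, (4.1) shows that this condition makes $Q$ a Darboux polynomial. In every statement, each index has $N_j>0$ or lies in a plane H, so $b_{jj}\ne0$.

**Step 5: irreducibility and uniqueness.** Each of (2)–(19) contains a plane C, P, H or D, and so excludes (1). The polynomials of these statements therefore have no linear factor, and they are irreducible.

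By Lemma 1, it remains to show that the parameters determine the type up to a scalar. The indices with $N_j=0$ are exactly the second indices of the planes that satisfy the conditions of H, so they are determined. A mutual plane fixes the ratio of its two exponents.

If no $N_j$ vanishes, then (II) and the conditions of (2)–(10) and (18) provide two mutual planes. If two of the $N_j$ vanish, there is nothing to prove. If only $N_3$ vanishes, the plane 12 determines $N_1:N_2$, unless $b_{12}=0$ and both L and M are available. In that case (12) and (15) prescribe different values of $b_{32}$. ∎

## 5 First integrals

We call (1.1) a *Volterra system* if a rescaling of the variables makes $b$ skew-symmetric, and we then use those variables. In this case $\exp(\sum x_j)$ is an exponential factor with cofactor $\sum a_jx_j$, as is classical [2].

**Proposition 6.** *A nonresonant LV3 has a nonconstant exponential factor $e^R$ only if it is a Volterra system. In that case $R=c+\lambda(x_1+x_2+x_3)$.*

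*Proof.* The reduced denominator of $R$ is a Darboux polynomial. By Lemma 1, $R$ has a Laurent expansion at the origin with exponents bounded below. Subtract its constant term. A minimal monomial $x^m$ of $R$ has $a\cdot m\ne0$, so it occurs in $\dot R$ and is therefore some $x_j$. Thus $R$ is a power series with a nonzero linear part $\sum c_jx_j$. Moreover $\dot R=\sum a_jc_jx_j$, and this equation determines $R$.

On the $x_j$-axis, $R'=a_jc_j/(a_j+b_{jj}x_j)$. Since $R$ is rational, $c_j\ne0$ forces $b_{jj}=0$. By Theorem 5 there is then no strict Darboux polynomial, so $R$ is a polynomial.

Let $c_i\ne0$, let $j$ act on $i$, and restrict $R$ to the plane $(x_i,x_j)$. If $b_{ji}=0$, the coefficient $u(x_j)$ of $x_i$ satisfies

$$x_j(a_j+b_{jj}x_j)u'+(a_i+b_{ij}x_j)u=a_ic_i .$$

Its degree $r$ then satisfies $b_{ij}=-rb_{jj}$, contrary to (III). So $b_{ji}\ne0$.

The terms of highest degree in $x_i$ now show that the leading coefficient of $R$ in $x_i$ is constant. Since $R=c_ix_i$ on the axis, we get $R=c_ix_i+R_0(x_j)$. The terms linear in $x_i$ give $c_ib_{ij}+b_{ji}R_0'=0$. Hence $c_ib_{ij}+c_jb_{ji}=0$, and $c_j\ne0$.

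By (II), all the $c_j$ are nonzero and this relation holds for every pair. So the system is a Volterra system. The linear form $\sum c_jx_j$ has the same derivative as $R$, and therefore equals $R$. Any two such forms are proportional, since a nonzero one has no vanishing coefficient. ∎

Let $\Phi$ be the polynomial $f$ of Theorem 5 or the exponential factor of a Volterra system, if either exists. They cannot both exist, because a Volterra system has $b_{jj}=0$.

**Theorem 7.** *Every Darboux invariant of a nonresonant LV3 is a constant multiple of*

$$e^{st}x_1^{\gamma_1}x_2^{\gamma_2}x_3^{\gamma_3}\Phi^\lambda,$$

*where the last factor is omitted if $\Phi$ does not exist. The system has a Darboux first integral if and only if at least one of the following statements holds.*

1. *The $3\times4$ matrix $(a\,|\,b)$ has rank at most two.*
2. *The system satisfies a statement of Table 2 with $\Delta=0$.*
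3. *It is a Volterra system with $a_1b_{23}+a_2b_{31}+a_3b_{12}=0$.*

*In particular, no Darboux first integral involves an irreducible polynomial of degree greater than two.*

*Proof.* The form of the invariants follows from Theorem 5 and Proposition 6. Let the rows of $\mathcal M$ be the coefficient vectors of the cofactors of $x_1,x_2,x_3$ and, if it exists, $\Phi$. First integrals correspond to nonzero vectors in the left kernel of $\mathcal M$. Those with $\lambda=0$ give statement (1).

If $\Phi=f$, subtract the first column of $\mathcal M$ from the others. This gives $\det\mathcal M=\pm\Delta$, where

$$\Delta=\sum_{i=1}^3N_ia_i\,\big(g_{il}g_{lj}a_j+g_{ij}g_{jl}a_l-g_{jl}g_{lj}a_i\big),\qquad\{i,j,l\}=\{1,2,3\}.$$

Substituting the conditions of each statement gives the last column of Table 2. For the cubics (18) and (19), $\Delta\ne0$ by (I).

For a Volterra system, $\mathcal M$ becomes skew-symmetric after reordering the columns and changing the sign of the last row. Its Pfaffian is $\pm(a_1b_{23}+a_2b_{31}+a_3b_{12})$. ∎

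When $\Delta\ne0$, the matrix $\mathcal M$ is invertible and there is a time-dependent invariant. For example, statement (19) has the invariant $x_1x_2x_3f^{-1}e^{-(a_1+a_2+a_3)t}$.

Many of the quadratic cases with $\Delta=0$ appear in Table 3 of [5], but not all. Statement (3) with $b_{23}=2a_3-a_2$ has the first integral

$$\big[(1+x_1+x_2+x_3)^2-4x_1(x_2+x_3)\big]\,|x_2|^{a_3/(a_2-a_3)}\,|x_3|^{a_2/(a_3-a_2)},$$

which we have not found there.

## 6 Integrability

**Theorem 8.** *A nonresonant LV3 has two functionally independent Darboux first integrals if and only if one of the following statements holds.*

1. *All $b_{jj}$ are nonzero, $g$ is skew-symmetric, and $a_1g_{23}+a_2g_{31}+a_3g_{12}=0$.*
2. *It is a Volterra system with $a_1b_{23}+a_2b_{31}+a_3b_{12}=0$.*

*Proof.* The left kernel of $\mathcal M$ must have dimension at least two.

If $\Phi$ does not exist, this means that $(a\,|\,b)$ has rank one. By (II), no column of $b$ vanishes, so $b_{ij}=a_i$ for all $i,j$. But then statement (1) of Table 2 holds and $\Phi$ exists, a contradiction.

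Each of the statements (2)–(19) of Table 2 has a plane $(x_i,x_j)$ named C, P, H or D. Consider the minor of $\mathcal M$ with rows $x_i,x_j,f$ and columns $1,x_i,x_j$. It equals $a_ia_j(N_ig_{ij}+N_jg_{ji})$. In the four cases the last factor is, respectively,

$$4(a_i+a_j),\qquad a_j,\qquad -2(a_i+a_j),\qquad -N_ia_i-N_ja_j.$$

These are nonzero, so the kernel has dimension at most one.

In statement (1) of Table 2 and in the Volterra case, $\mathcal M$ is equivalent to a nonzero skew-symmetric $4\times4$ matrix. Its rank is two exactly when the Pfaffian vanishes. The two resulting integrals are functionally independent, because the vector $(x_i\partial_i\log\Phi)_i$ takes values in no proper affine subspace of $\mathbb C^3$. ∎

The first family is Theorem 6(1) of [5], and the second is classical. Theorem 8 shows that there are no others.

Condition (II) cannot be dropped from Theorems 5, 7 and 8. For any integer $r\ge2$, take $b_{jj}=a_j$ and

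$$b_{13}=b_{23}=0,\quad b_{12}=a_1,\quad b_{21}=a_2,\quad b_{31}=a_3+ra_1,\quad b_{32}=a_3+ra_2.$$

Write $\Lambda=1+x_1+x_2$ and $\Lambda^{r-1}=\sum c_mx_1^{m_1}x_2^{m_2}$. Since $\dot x_j=a_jx_j\Lambda$ for $j=1,2$, the polynomial

$$f=\Lambda^r+x_3\sum_m\frac{a_3c_m}{a_3+m_1a_1+m_2a_2}x_1^{m_1}x_2^{m_2}$$

has cofactor $r(a_1x_1+a_2x_2)+a_3x_3$. It has degree $r$, and it is irreducible because it restricts to T$_r$ on $x_2=0$. The system has the two first integrals $|x_1|^{a_2}|x_2|^{-a_1}$ and $f|x_1|^{a_3/a_1}/x_3$. For $r=2$ this is Theorem 6(5) of [5].

## 7 Systems of arbitrary dimension

**Theorem 9.** *Let $n\ge3$. Assume (I), and assume that $b_{ij}\ne0$ for all $i\ne j$. Then (1.1) has at most one irreducible strict Darboux polynomial, and its degree is at most two.*

*It exists if and only if there is a nonzero $N\in\{0,1,2\}^n$ with the following property. Every three-species subsystem has a Darboux polynomial of degree at most two, possibly 1, whose type is the corresponding part of $N$.*

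*Proof.* Every three-species subsystem is nonresonant and has no plane T, M, D or Z. So only statements (1), (3)–(6), (8), (11) and (17) of Table 2 can occur.

Let $f$ be irreducible and strict, and let $N_1=2\sigma$ be its largest exponent. On each plane $(x_1,x_j)$, $f$ is a power of the unique curve given by Proposition 3. That curve fixes $N_j/N_1\in\{1,\tfrac12,0\}$. The type of any other strict Darboux polynomial is therefore proportional to $N$, which proves uniqueness.

Consider the power series $f^{1/\sigma}$. On a triple containing an index of exponent $2\sigma$, it is a polynomial of degree at most two, by Theorem 5. The type $(2,1,0)$ does not occur, so the exponents $\sigma$ and $0$ cannot both appear. By statement (8), any two indices of exponent $\sigma$ span a plane L. Hence on every other triple, $f^{1/\sigma}$ is $1$ or $1+x_i+x_j+x_l$.

Let $Q$ be the part of $f^{1/\sigma}$ of degree at most two. The polynomial $\dot Q-\sigma^{-1}KQ$ has degree at most three and vanishes on every triple. It is therefore zero. By Lemma 1, $f^2=Q^{2\sigma}$. So $Q$ is a power of $f$, and $\deg f\le2$.

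The stated criterion is necessary, by restriction. Conversely, the polynomials on the triples agree on their overlaps by Lemma 1. They thus define a polynomial of degree at most two, which satisfies (2.1) by the argument just given. ∎

The proof of Proposition 6 applies here as well, since by Proposition 3 a strict Darboux polynomial forces every $b_{jj}$ to be nonzero. So in every dimension the Darboux first integrals of these systems come from a single matrix of cofactors with at most $n+1$ rows.

## 8 Conclusion

For the nonresonant LV3, the search for Darboux integrals is now complete in all degrees, including exponential factors and time-dependent invariants. Besides the coordinate planes there are nineteen families of invariant surfaces. The plane needs three conditions on the parameters, and each nonlinear surface needs five or six. The two cubics yield only time-dependent invariants, and exactly two families of systems are Darboux integrable. Thus the choice in [5] of one extra polynomial of degree at most two loses no first integral in this class.

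These results do not replace the tables of [5] outside the nonresonant class. Condition (I) is needed for any degree bound: an integer vector $\gamma$ orthogonal to $a$ and to the columns of $b$ gives invariant surfaces $x^\gamma=c$, whose degree can be arbitrarily large. Section 6 shows that (II) is needed too. We do not know whether the bound 3 survives without (III), and we have not considered first integrals that are not of Darboux type.

## References

[1] Lotka A.J., Analytical note on certain rhythmic relations in organic systems, *Proc. Natl. Acad. Sci. USA*, 1920, V.6, 410–415.

[2] Volterra V., *Leçons sur la théorie mathématique de la lutte pour la vie*, Gauthier-Villars, Paris, 1931.

[3] Darboux G., Mémoire sur les équations différentielles algébriques du premier ordre et du premier degré, *Bull. Sci. Math.*, 1878, 60–96, 123–144, 151–200.

[4] Cairó L. and Feix M.R., Families of invariants of the motion for the Lotka–Volterra equations: the linear polynomials family, *J. Math. Phys.*, 1992, V.33, 2440–2455.

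[5] Cairó L., Darboux first integral conditions and integrability of the 3D Lotka–Volterra system, *J. Nonlinear Math. Phys.*, 2000, V.7, N 4; arXiv:nlin/0010059.

[6] Maier R.S., The integration of three-dimensional Lotka–Volterra systems, *Proc. R. Soc. A*, 2013, V.469; arXiv:1211.5813.

[7] van der Kamp P.H., Hypergraphs and Lotka–Volterra systems with linear Darboux polynomials, arXiv:2411.18264.

[8] Antonov V., Fernandes W., Romanovski V.G. and Shcheglova N.L., First integrals of the May–Leonard asymmetric system, *Mathematics*, 2019, V.7, 292.

[9] Aziz W. and Christopher C., Local integrability and linearizability of three-dimensional Lotka–Volterra systems, *Appl. Math. Comput.*, 2012, V.219, 4067–4081.

[10] Moulin Ollagnier J., Liouvillian integration of the Lotka–Volterra system, *Qual. Theory Dyn. Syst.*, 2001, V.2, 307–358; corrections and complements, 2004, V.5, 275–284.

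[11] Cairó L., Giacomini H. and Llibre J., Liouvillian first integrals for the planar Lotka–Volterra system, *Rend. Circ. Mat. Palermo*, 2003, V.52, 389–418.

[12] Labrunie S., On the polynomial first integrals of the $(a,b,c)$ Lotka–Volterra system, *J. Math. Phys.*, 1996, V.37, 5539–5550.

[13] Christodoulides Y.T. and Damianou P.A., Darboux polynomials for Lotka–Volterra systems in three dimensions, *J. Nonlinear Math. Phys.*, 2009, V.16, 339–354.

[14] Llibre J. and Valls C., Polynomial, rational and analytic first integrals for a family of 3-dimensional Lotka–Volterra systems, *Z. Angew. Math. Phys.*, 2011, V.62, 761–777.

[15] Seidenberg A., Reduction of singularities of the differential equation $A\,dy=B\,dx$, *Amer. J. Math.*, 1968, V.90, 248–269.

[16] Chavarriga J., Giacomini H. and Grau M., Necessary conditions for the existence of invariant algebraic curves for planar polynomial systems, *Bull. Sci. Math.*, 2005, V.129, 99–126.
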